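\documentclass[reqno,11pt]{amsart}
\usepackage{mathrsfs,amssymb}
\usepackage[letterpaper,margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}
\numberwithin{lem}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ob}{\mathscr O}
\newcommand{\Dom}{\mathcal D}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Pol}{\mathsf P}

\title[Low energy asymptotics on all sheets]{Low energy asymptotics for planar obstacles on all sheets of the logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We expand the Dirichlet resolvent of an arbitrary nonpolar planar obstacle in a full neighborhood of zero on the Riemann surface of the logarithm, with bounds depending only on the diameter of the obstacle. We find the region of convergence near zero of the series of Christiansen and Datchev: up to a relative error $O(|\lambda|^2)$, it is determined by the capacity and the polarization tensor. For connected Lipschitz obstacles we decompose the resolvent into partial fractions in $\log\lambda$, which locates all small resonances on all sheets. We also compute the next term of the scattering phase.
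\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
Let $\Ob\subset\R^2$ be compact and not polar, and let $\Omega=\R^2\setminus\Ob$. Let $R(\lambda)$ be the resolvent $(-\Delta-\lambda^2)^{-1}$ of the Dirichlet Laplacian of $\Omega$, continued from the upper half plane to the Riemann surface $\Lambda$ of $\log\lambda$. Christiansen and Datchev \cite[Theorem 1]{cd1} proved that, for $\chi\in C_0^\infty(\R^2)$,
\begin{equation}\label{e:cd}
\chi R(\lambda)\chi=\sum_{j=0}^\infty\sum_{k=-j-1}^{j}\chi B_{2j,k}\chi\,\lambda^{2j}L^k,\qquad L=\log(\lambda/2)+\gamma+C(\Ob)-\frac{\pi i}2,
\end{equation}
where $e^{C(\Ob)}$ is the logarithmic capacity. Their theorem gives convergence in each sector $|\arg\lambda|\le\varphi$, for $|\lambda|$ below an unspecified bound depending on $\varphi$ and $\Ob$. We determine where \eqref{e:cd} converges, and we replace it by expansions which need no restriction on $\arg\lambda$.

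After a translation and a dilation we may assume, as we do throughout, that $0\in\Ob$ and $\operatorname{diam}\Ob=1$. Put
\[
z=\lambda^2,\qquad \omega=1-C(\Ob)\ge1,\qquad s=L+\omega=\log(\lambda/2)+\gamma+1-\frac{\pi i}2 .
\]
Further notation is collected in Section \ref{s:not}.

\begin{thm}\label{t:quot}
There are absolute constants $c,K>0$ with the following property. For every such $\Ob$ there are real numbers $d_{j,k}$ and operators $A_{j,k}\colon L^2_c(\Omega)\to\Dom_\loc$ such that, for all $\chi\in C_0^\infty(\R^2)$ and all $\lambda\in\Lambda$ with $|\lambda|<c$,
\begin{equation}\label{e:quot}
\chi R(\lambda)\chi=\frac1{d(z,s)}\sum_{j=0}^\infty\ \sum_{0\le k\le\sqrt{4j+1}}\chi A_{j,k}\chi\,z^js^k,\qquad
d(z,s)=\sum_{j=0}^\infty\ \sum_{0\le k\le\sqrt{4j+1}}d_{j,k}z^js^k .
\end{equation}
Here $d(0,s)=-L/\omega$, and
\begin{equation}\label{e:coef}
|d_{j,k}|\le Kc^{-2j},\qquad\|\chi A_{j,k}\chi\|_{L^2\to\Dom}\le K_\chi c^{-2j},
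\end{equation}
with $K_\chi$ depending only on $\chi$. The poles of $R(\lambda)$ with $|\lambda|<c$ are exactly the zeros of the denominator.
\end{thm}

\noindent\textbf{Remarks.} 1. By \eqref{e:coef}, both series converge absolutely and locally uniformly for $|z|<c^2$ and $s\in\mathbb C$. The bounds do not degenerate as the capacity tends to zero.

\noindent 2. Long division in \eqref{e:quot} gives back \eqref{e:cd}. Before the division, order $\lambda^{2j}$ carries about $2\sqrt j$ powers of the logarithm rather than $2j+2$. The range of $k$ is attained: if $\Ob$ has positive area, then $d_{\lfloor k^2/4\rfloor,k}\ne0$ for every $k$.

\noindent 3. An expansion of the form \eqref{e:quot} holds for every black box perturbation of the Laplacian, with no hypothesis at zero energy: see Theorem \ref{t:bb}.

\medskip
To state the second theorem, let $W_i$, for $i=1,2$, be the harmonic function in $\Dom_\loc$ for which $W_i-x_i$ is bounded. The \emph{polarization tensor} $\Pol$ is the $2\times2$ matrix defined by
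\[
W_i(x)=x_i+\text{const}-\sum_k\Pol_{ik}\,x_k/|x|^2+O(|x|^{-2}),\qquad |x|\to\infty.
\]
It is symmetric and nonnegative, and its largest eigenvalue $\mu$ obeys $0<\mu\le K/\omega$: see Lemma \ref{l:pol}.

\begin{thm}\label{t:conv}
There are absolute constants $c,K>0$ such that the following hold for every $\Ob$.
\begin{enumerate}
\item If $0<\varepsilon\le c$, then the series \eqref{e:cd} converges to $\chi R(\lambda)\chi$, absolutely and uniformly in the norm of operators $L^2(\Omega)\to\Dom$, on the set
\[
\{\lambda\in\Lambda\colon|\lambda|\le\varepsilon,\ \mu|\lambda^2L|\le2-K\varepsilon^2\}.
\]
\item If $\chi=1$ near $\Ob$, $|\lambda|\le c$, and $\mu|\lambda^2L|\ge2+K|\lambda|^2$, then \eqref{e:cd} diverges in that norm, even when the terms with the same $j$ are grouped together.
\end{enumerate}
\end{thm}

\noindent\textbf{Remarks.} 1. Since $\mu|L|\le K(1+|\log\lambda|)$, the series converges for all obstacles at once when $|\lambda|$ and $|\lambda^2\log\lambda|$ are below an absolute constant. For no obstacle does it converge in a full neighborhood of zero in $\Lambda$.

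\noindent 2. If $\Ob$ lies in a disk of radius $r$, then $\mu\le r^2$, with equality for the disk.

\medskip
The third theorem shows that, near zero, the resolvent of a connected Lipschitz obstacle depends on $\log\lambda$ in the same way as that of a disk.

\begin{thm}\label{t:pf}
Let $\Ob$ be the closure of a bounded connected Lipschitz domain. Then there is $c>0$, depending on $\Ob$, such that for all $\lambda\in\Lambda$ with $|\lambda|<c$,
\begin{equation}\label{e:pf}
\chi R(\lambda)\chi=\chi R_\flat(z)\chi+\sum_{\ell=0}^\infty\frac{z^\ell s\,\chi\big(F_\ell(z)+z^\ell s\,\widetilde F_\ell(z)\big)\chi}{q_\ell(z,s)},
\end{equation}
where $\widetilde F_0=0$, $q_0=1-s\tau_0$, and $q_\ell=(1-s\tau_{\ell,1})(1-s\tau_{\ell,2})$ for $\ell\ge1$. The operators $R_\flat$, $F_\ell$, $\widetilde F_\ell$ and the coefficients of the polynomials $q_\ell(z,\cdot)$ are holomorphic for $|z|<c^2$. Each term of the sum has rank at most two. With constants depending on $\Ob$ but not on $\ell$ or $\lambda$,
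\[
\|\chi F_\ell\chi\|_{L^2\to\Dom}+\|\chi\widetilde F_\ell\chi\|_{L^2\to\Dom}\le\frac{K_\chi^{\ell+1}}{(\ell!)^2},\qquad
\tau_0=\frac{1+O(|\lambda|)}\omega,\qquad
\tau_{\ell,i}=\mu_{\ell,i}z^\ell\big(1+O(|\lambda|)\big),
\]
for numbers $\mu_{\ell,i}$ obeying $K^{-\ell}\le(\ell!)^2\mu_{\ell,i}\le K^\ell$. The poles of $R(\lambda)$ with $|\lambda|<c$ are exactly the zeros of the $q_\ell$ with $\ell\ge1$.
\end{thm}

\noindent\textbf{Remarks.} 1. The $\mu_{\ell,i}$ are given by \eqref{e:gram}. In particular $\mu_{1,1}$ and $\mu_{1,2}$ are the eigenvalues of $\Pol/2$.

\noindent 2. Some hypothesis on $\Ob$ is needed for this form of the statement, since for a line segment $\Pol$ has rank one. We do not know whether Theorem \ref{t:pf} holds for disconnected Lipschitz obstacles.

\begin{cor}
For $\Ob$ as in Theorem \ref{t:pf}, let $\mathcal N(r,A)$ be the number of poles of $R(\lambda)$ with $|\lambda|<r$ and $|\arg\lambda|<A$, counted with their multiplicities as zeros of $d$. For each sufficiently small $r>0$,
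\[
\mathcal N(r,A)\sim\frac A{2\pi}\Big(\frac{\log A}{\log\log A}\Big)^2,\qquad A\to\infty.
\]
\end{cor}

We return to arbitrary nonpolar obstacles for the scattering matrix $S(\lambda)$ and the scattering phase $\sigma(\lambda)=\frac1{2\pi i}\log\det S(\lambda)$.

\begin{thm}\label{t:phase}
There is an absolute constant $c>0$ such that $\det S(\lambda)=d(z,s+i\pi)/d(z,s)$ for $|\lambda|<c$. There are Laurent polynomials $g_j(L)=\sum_{|k|\le j}g_{j,k}L^k$ with real coefficients such that, for $0<\lambda<c$,
\begin{equation}\label{e:phase}
2\pi i\,\sigma(\lambda)=\log\Big(1+\frac{i\pi}L\Big)+\sum_{j=1}^\infty\big(g_j(L+i\pi)-g_j(L)\big)\lambda^{2j}.
\end{equation}
As $\lambda\downarrow0$,
\begin{equation}\label{e:phase2}
\sigma(\lambda)=\frac1\pi\arctan\Big(\frac\pi{2\log(\lambda/2)+2C(\Ob)+2\gamma}\Big)-\frac{\tr\Pol}4\lambda^2+O\Big(\frac{\lambda^2}{(\log\lambda)^2}\Big).
\end{equation}
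\end{thm}

\subsection{Background and context}
Two-dimensional low frequency expansions are due to MacCamy \cite{mac}, Vainberg \cite{vai}, Kleinman and Vainberg \cite{kv}, and Strohmaier and Waters \cite{sw}, among others. Polynomials in $\log\lambda$ already appear as denominators in \cite{vai}. The works closest to ours are \cite{cd1} and its sequel \cite{cd2}, which treats black box perturbations, including those with an eigenvalue or resonance at zero. The expansions in both papers are on sectors near zero, with constants depending on the scatterer. In \cite[Theorem 3]{cd1} the scattering phase has infinitely many logarithmic terms at each positive order in $\lambda$, and the first term of \eqref{e:phase2} is obtained with remainder $O(\lambda^2\log\lambda)$.

Vodev \cite{vo94} bounded the resonance counting function in dimension two by $KA(r^2+(\log A)^2)$ for $r$ and $A$ large. The Corollary gives the exact growth in $A$ near zero. Christiansen and Hislop \cite{ch} identified the resonances on any sheet with the zeros of a scalar function on the physical sheet, and our determinant $d$ exploits the same structure. For radial potentials, separating $\log\lambda$ from an analytic remainder is the basis of effective range theory \cite{bg}. The polarization tensor is classical \cite{ps}.

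\subsection{Discussion of methods and outline of proof}
We treat $z$ and $s$ as independent variables, and we write the resolvent using a potential whose density is an $H^{-1}$ distribution on $\Ob$. This formulation for arbitrary compact sets is due to Caetano et al.\ \cite{cae}; see also \cite{cs}.

In Section \ref{s:res}, Theorem \ref{t:quot} comes from a Fredholm determinant. The coefficient of $s^k$ involves $k$ distinct angular modes, and the $n$th mode costs a factor $z^{|n|}$. Theorem \ref{t:conv} rests on a multiplier estimate which bounds all higher multipoles by the dipole, uniformly in $\Ob$.

In Section \ref{s:pf} we prove Theorem \ref{t:pf}, using Vekua's operator \cite{vek} and Bergman polynomials to separate the eigenvalues of the relevant matrix into pairs. Vekua's operator has been combined with Szeg\H o and Faber polynomials in inverse scattering by Zhang and Zhang \cite{zz} and by Pelekanos and Leem \cite{pl}. Section \ref{s:phase} treats the scattering phase, Section \ref{s:bb} treats black boxes, and the appendix compares our formulas with the case of a disk.

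We use standard facts about trace class determinants \cite[Chapter 3]{simon}. We also use Rouch\'e's theorem for operators \cite{gs}: if $T_0$ and $T_1$ are holomorphic Fredholm families near a compact region, and $\|T_0^{-1}(T_1-T_0)\|<1$ on its boundary, then they have equally many points of noninvertibility inside, counted with multiplicity. For $I-sM$ with $M$ of trace class, this multiplicity is the order of vanishing of the determinant.

\subsection{Notation and conventions}\label{s:not}
\begin{itemize}
\item $\Ob$ is polar if $C_0^\infty(\Omega)$ is dense in $H^1(\R^2)$. Functions on $\Omega$ are extended by zero.
\item $\Dom=\{u\in H^1_0(\Omega)\colon\Delta u\in L^2(\Omega)\}$, with norm $\|u\|_{H^1}+\|\Delta u\|_{L^2(\Omega)}$. We write $u\in\Dom_\loc$ if $\chi u\in\Dom$ for all $\chi\in C_0^\infty(\R^2)$. A subscript $c$ indicates bounded support.
\item The only bounded harmonic function in $\Dom_\loc$ is zero. There is a unique harmonic $G\in\Dom_\loc$ with $G-\log|x|$ bounded, and $C(\Ob)=\lim_{|x|\to\infty}(\log|x|-G)$. See \cite[Section 2]{cd1}.
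\item $\gamma$ is Euler's constant, $D_r=\{|x|<r\}$, and $w=x_1+ix_2$.
\item $\langle\cdot,\cdot\rangle$ is the bilinear distributional pairing. Inner products $(\cdot,\cdot)$ are linear in the first entry, and $f\otimes g$ maps $\phi$ to $(\phi,g)f$. The standard basis of $\ell^2=\ell^2(\Z)$ is $\{\delta_n\}$.
\item Constants may change from line to line. In Section \ref{s:res}, the constants $c$, $K$ and those in $O(\cdot)$ are absolute. In Section \ref{s:pf} they depend on $\Ob$.
\end{itemize}

\section{The resolvent}\label{s:res}

\subsection{The free resolvent}
The free resolvent $R_0(\lambda)$ has kernel $\frac i4H_0^{(1)}(\lambda|x-y|)$. The series for the Hankel function gives
\[
2\pi R_0(\lambda)=N(z)-sJ(z)=:N(z,s),
\]
where $N(z)$ and $J(z)$ are the convolutions with
\[
(1-\log|x|)J_0(\lambda|x|)+\sum_{m=1}^\infty\Big(1+\dots+\frac1m\Big)\frac{(-z|x|^2/4)^m}{(m!)^2}\qquad\text{and}\qquad J_0(\lambda|x|).
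\]
Both are entire in $z$ as operators $H^{-1}_c\to H^1_\loc$. Indeed, after multiplication by a fixed cutoff, $|x|^{2m}$ and $|x|^{2m}\log|x|$ have Laplacians which are finite measures, with mass at most exponential in $m$. For all $z$ and $s$ we have $(-\Delta-z)N(z,s)=2\pi I$.

For $n\ge0$ let
\begin{equation}\label{e:psi}
\psi_n(z,x)=\lambda^{-n}J_n(\lambda|x|)\frac{w^n}{|w|^n}=\Big(\frac w2\Big)^n\sum_{k=0}^\infty\frac{(-z|w|^2/4)^k}{k!\,(n+k)!},\qquad\psi_{-n}(z,x)=\overline{\psi_n(\bar z,x)}.
\end{equation}
For $|z|\le1$ we have $\|\psi_n\|_{C^2(D_r)}\le K_r^{|n|+1}/|n|!$. Graf's addition formula says that
\begin{equation}\label{e:graf}
J(z)=EDE^\sharp,\qquad E\delta_n=\psi_n,\qquad D=\diag(z^{|n|}),\qquad(E^\sharp\phi)_n=\langle\phi,\psi_{-n}\rangle.
\end{equation}
By translation invariance, the $\psi_n$ may be centered at any other point instead of $0$.

\subsection{Distributions on the obstacle}
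Let $X$ be the space of $\phi\in H^{-1}(\R^2)$ supported in $\Ob$. It is the annihilator of $H^1_0(\Omega)$, so it is nonzero because $\Ob$ is not polar.

\begin{lem}
The form $(\phi,\phi')=\langle\overline{\phi'},N(0)\phi\rangle$ is an inner product on $X$. Its norm obeys $\|\phi\|\ge|\langle\phi,1\rangle|$ and $K^{-1}\|\phi\|_{H^{-1}}\le\|\phi\|\le K\|\phi\|_{H^{-1}}$.
\end{lem}

\begin{proof}
Let $\nu$ be normalized arclength on the unit circle. Write $\phi=m\nu+\phi_0$, with $m=\langle\phi,1\rangle$. We have $N(0)\nu=1-\log^+|x|$, and $\log^+|x|$ is annihilated by every element of $H^{-1}$ supported in $\overline{D_1}$. Hence
\[
\|\phi\|^2=|m|^2+\frac1{2\pi}\int|\xi|^{-2}|\hat\phi_0(\xi)|^2\,d\xi.
\]
Since $\hat\phi_0(0)=0$, we have $|\hat\phi_0(\xi)|\le K|\xi|\|\phi_0\|_{H^{-1}}$ for $|\xi|\le1$. The claims follow.
\end{proof}

For $u\in H^1_\loc(\R^2)$, define $\iota u\in X$ by $(\iota u,\phi)=\langle\bar\phi,u\rangle$. Then $\iota$ commutes with conjugation, $\|\iota u\|\le K\|u\|_{H^1(D_2)}$, and $\iota N(0)=I$ on $X$. Also, $\iota u=0$ if and only if $u$ is locally in $H^1_0(\Omega)$. For smooth $h$ we have $(\iota(hu),\phi)=(\iota u,\bar h\phi)$, which gives the multiplier estimate
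\begin{equation}\label{e:mult}
\|\iota(hu)\|\le K\|h\|_{C^1(D_2)}\|\iota u\|.
\end{equation}

\begin{lem}\label{l:pol}
We have $\|\iota1\|^2=1/\omega$, $\omega\ge1$, and $0<\mu\le K/\omega$. There is $b\in\R^2$ with $|b|\le K$ such that the vectors $\xi_i=\iota(x_i-b_i)$ are orthogonal to $\iota1$, and $\Pol_{ik}=(\xi_i,\xi_k)$. If $B\supset D_2\cup\{b\}$ is a disk of absolute radius, then
\begin{equation}\label{e:dip}
\|\iota h\|\le K\sqrt\mu\,\|h\|_{C^2(B)}\qquad\text{for all smooth $h$ with }h(b)=0.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{e:mult} and $X\ne0$, we have $\iota1\ne0$. Put $\omega'=\|\iota1\|^{-2}$ and $e=\omega'\iota1$. Then $\langle e,1\rangle=1$, so $\omega'=\|e\|^2\ge1$. The function $\omega'-N(0)e$ is harmonic in $\Omega$, is annihilated by $\iota$, and equals $\log|x|+\omega'-1+o(1)$ at infinity. It is therefore $G$, and $\omega'=\omega$.

Put $b_i=(\iota x_i,e)$. By \eqref{e:mult} we have $\|\iota x_i\|\le K/\sqrt\omega$, so $|b|\le K$. The vector $\xi_i$ is the projection of $\iota x_i$ onto $e^\perp$, so $\|\xi_i\|^2\le K/\omega$ and $\langle\xi_i,1\rangle=0$. Thus $W_i=x_i-b_i-N(0)\xi_i$. Expanding at infinity gives $\Pol_{ik}=\langle\xi_i,x_k\rangle=(\xi_i,\xi_k)$, and so $\mu\le K/\omega$.

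If $h(b)=0$, write $h=\sum(x_i-b_i)h_i$ with $\|h_i\|_{C^1(B)}\le K\|h\|_{C^2(B)}$, and apply \eqref{e:mult} to get \eqref{e:dip}. If $\mu$ were zero, then by \eqref{e:dip} every element of $X$ would be a multiple of the Dirac mass at $b$. This is impossible, since that mass is not in $H^{-1}$.
\end{proof}

In particular, $\sqrt\mu$ is the supremum of $|\langle\phi,x\cdot\theta\rangle|/\|\phi\|$ over unit vectors $\theta\in\R^2$ and nonzero $\phi\in X$ with $\langle\phi,1\rangle=0$. Hence $\mu$ increases with $\Ob$. For a disk of radius $r$ about $0$ we have $W_i=x_i-r^2x_i/|x|^2$. This proves Remark 2 after Theorem \ref{t:conv}.

\subsection{Resolvent expansions}
On $X$, put $V(z,s)=\iota N(z,s)$ and $V=V(z,0)=I+O(|z|)$. Fix an absolute $c\in(0,1)$ such that $\|V-I\|\le\frac12$ for $|z|\le2c^2$. Define
\[
2\pi R_\flat=N-NV^{-1}\iota N,\quad U=E-NV^{-1}\iota E,\quad U^\sharp=E^\sharp(I-V^{-1}\iota N),\quad\Gamma=E^\sharp V^{-1}\iota E,
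\]
where $N=N(z)$. All of these are holomorphic in $z$.

The ranges of $R_\flat$ and $U$ are annihilated by $\iota$. In $\Omega$ we have $(-\Delta-z)R_\flat f=f$ and $(-\Delta-z)U=0$. Consequently
\begin{equation}\label{e:Ubd}
\|\chi R_\flat\chi\|_{L^2\to\Dom}\le K_\chi,\qquad\|\chi U\delta_n\|_\Dom+\|f\mapsto(U^\sharp\chi f)_n\|_{L^2\to\mathbb C}\le K_\chi^{|n|+1}/|n|!.
\end{equation}
On $X$ we have $E^\sharp(z)=(\iota E(\bar z))^*$, and $\iota E$ has Hilbert--Schmidt norm at most $K$. Hence $\|\Gamma\|_{\tr}\le K$, and we may define
\[
d(z,s)=\det(I-sD\Gamma)=\det(I-sV^{-1}\iota J).
\]
By the second formula, $d$ does not depend on the center used in \eqref{e:graf}, it is real when $z$ and $s$ are, and it vanishes exactly when $V(z,s)$ is not invertible. Where $d\ne0$, put
\begin{equation}\label{e:Rzs}
R(z,s)=R_\flat-\frac s{2\pi}U(I-sD\Gamma)^{-1}DU^\sharp.
\end{equation}

\begin{lem}\label{l:Rzs}
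For $\lambda\in\Lambda$ with $|\lambda|<c$ we have $R(\lambda)=R(z,s)$. If $\chi=1$ near $\Ob$, then $\|\chi R(z,s)\chi\|_{L^2\to\Dom}\to\infty$ as $(z,s)$ tends to any zero of $d$ through points where $d\ne0$.
\end{lem}

\begin{proof}
Given $f\in L^2_c(\Omega)$, let $\phi=V(z,s)^{-1}\iota N(z,s)f$ and $2\pi u=N(z,s)(f-\phi)$, so that $\iota u=0$. With $\alpha=DE^\sharp(f-\phi)$, the equation $\iota u=0$ reads
\[
f-\phi=(I-V^{-1}\iota N)f+sV^{-1}\iota E\alpha.
\]
Applying $DE^\sharp$ gives $\alpha=(I-sD\Gamma)^{-1}DU^\sharp f$. Applying $N$ and subtracting $sE\alpha$ gives $u=R(z,s)f$.

If $0<\arg\lambda<\pi$, then $u=R_0(\lambda)(f-\phi)$ lies in $H^1_0(\Omega)$ and solves $(-\Delta-z)u=f$ in $\Omega$. Thus $u=R(\lambda)f$, and the first claim follows by continuation.

Now suppose $\chi R(z,s)\chi$ stays bounded along a sequence tending to a zero $(z_*,s_*)$ of $d$. Take $\phi_*\ne0$ in the kernel of $V(z_*,s_*)$, and put $v=N(z_*,s_*)\phi_*$. Let $f\in C_0^\infty(\Omega)$ be supported in the interior of $\{\chi=1\}$. Then $\phi=f+(\Delta+z)u$ stays bounded in $X$. Since $N(z,s)$ has a symmetric kernel,
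\[
|\langle f,N(z,s)\phi_*\rangle|=|\langle\phi,N(z,s)\phi_*\rangle|\le\|\phi\|\,\|V(z,s)\phi_*\|\to0.
\]
Hence $v=0$ in $\Omega$ near $\Ob$. Also $v=0$ almost everywhere on $\Ob$, because $\iota v=0$. Therefore $2\pi\phi_*=(-\Delta-z_*)v$ vanishes, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:quot}]
Let $\Gamma'(z)$ be any holomorphic family of trace class operators on $\ell^2$. Expanding in principal minors $\det\Gamma'_{\mathsf A}$ gives
\begin{equation}\label{e:minors}
\det(I-sD\Gamma')=\sum_{k=0}^\infty(-s)^k\sum_{\mathsf A\subset\Z,\ |\mathsf A|=k}z^{n(\mathsf A)}\det\Gamma'_{\mathsf A},\qquad n(\mathsf A)=\sum_{n\in\mathsf A}|n|,
\end{equation}
and the inner sums converge locally uniformly in $z$. The sum of the first $k$ terms of $0,1,1,2,2,\dots$ is $\lfloor k^2/4\rfloor$. Hence the coefficient of $z^js^k$ vanishes unless $j\ge\lfloor k^2/4\rfloor$, that is, unless $k\le\sqrt{4j+1}$. The determinant has modulus at most $\exp(|s|\|\Gamma'\|_{\tr})$.

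Taking $\Gamma'=\Gamma$ and using Cauchy's estimates on $|z|=c^2$, $|s|=1$, we obtain the series for $d$ and the bound on $d_{j,k}$. Also $d(0,s)=1-s\|\iota1\|^2=-L/\omega$.

The operator $d(z,s)R(z,s)$ is holomorphic, and we let $A_{j,k}$ be its Taylor coefficients. Let $f\in L^2(\Omega)$ and $g\in\Dom^*$ have norm one, and put
\[
\Gamma'\alpha=\Gamma\alpha+g(\chi U\alpha)\,U^\sharp\chi f.
\]
By \eqref{e:Ubd} we have $\|\Gamma'\|_{\tr}\le K_\chi$. The formula for the determinant of a rank one perturbation gives
\begin{equation}\label{e:border}
2\pi d\,g(\chi R(z,s)\chi f)=2\pi d\,g(\chi R_\flat\chi f)+\det(I-sD\Gamma')-d.
\end{equation}
The preceding argument applies to each term on the right. This gives the range of $k$ and the bound for the $A_{j,k}$. The statement about poles follows from Lemma \ref{l:Rzs}.
\end{proof}

To prove Remark 2 after Theorem \ref{t:quot}, note that $\Gamma(0)$ is the Gram matrix of the vectors $\iota\psi_n(0,\cdot)$. If $\Ob$ has positive area these are linearly independent, because a nonzero harmonic polynomial cannot vanish almost everywhere on $\Ob$. Then \eqref{e:minors} shows that $(-1)^kd_{\lfloor k^2/4\rfloor,k}>0$.

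Next, the coefficients of $z^j$ in both series in \eqref{e:quot} are polynomials in $L$ of degree at most $j+1$, and $d(0,s)=-L/\omega$. Hence, for fixed $L\ne0$, the $j$th Taylor coefficient of $z\mapsto R(z,L+\omega)$ is a combination of $L^{-j-1},\dots,L^j$. By uniqueness of asymptotic expansions, it is $\sum_kB_{2j,k}L^k$.

\subsection{The region of convergence}
Let $\widehat\Pol=\xi_1\otimes\xi_1+\xi_2\otimes\xi_2$, acting on $e^\perp$. It is self-adjoint, and it has the same nonzero eigenvalues as $\Pol$.

\begin{lem}\label{l:schur}
If $|L|\ge\omega$ and $|z|$ is below an absolute constant, then $d(z,L+\omega)=0$ if and only if an operator $\mathcal S(z,L)$ on $e^\perp$ fails to be invertible. This operator is holomorphic in $z$ and obeys
\begin{equation}\label{e:schur}
\mathcal S(z,L)=I-\tfrac12zL\,\widehat\Pol+O\big(|z|(1+\mu|zL|)\big).
\end{equation}
\end{lem}

\begin{proof}
Center the $\psi_n$ at $b$. The functions $\psi_0-1$ and $\psi_n$, $n\ne0$, then vanish at $b$. By \eqref{e:dip},
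\[
\iota\psi_0=\iota1+O(|z|\sqrt\mu),\qquad\iota\psi_{\pm1}=\tfrac12(\xi_1\pm i\xi_2)+O(|z|\sqrt\mu),\qquad\|\iota\psi_n\|\le\sqrt\mu\,K^{|n|}/|n|!\quad(n\ne0).
\]
Therefore, by \eqref{e:graf},
\[
\iota J=\iota1\otimes\iota1+\tfrac12z\widehat\Pol+\iota1\otimes O(|z|\sqrt\mu)+O(|z|\sqrt\mu)\otimes\iota1+O(\mu|z|^2).
\]
Write $V(z,s)=I+O(|z|)-s\,\iota J$ in blocks with respect to $X=\mathbb Ce\oplus e^\perp$. Using $s=L+\omega$, $|s|\le2|L|$, and $\mu\omega\le K$, we find
\begin{gather*}
V_{11}=-\frac L\omega\big(1+O(|z|)\big),\qquad V_{12},\,V_{21}=O\big(|z|(1+|L|\sqrt{\mu/\omega})\big),\\
V_{22}=I-\tfrac12zL\,\widehat\Pol+O\big(|z|+\mu|L||z|^2\big).
\end{gather*}
Thus $V_{11}\ne0$ and $V_{21}V_{11}^{-1}V_{12}=O(|z|^2+\mu|L||z|^2)$. Take $\mathcal S=V_{22}-V_{21}V_{11}^{-1}V_{12}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:conv}]
Take $c$ small enough that $|\lambda|\le c$ implies $\re s<-1$, and hence $|L|\ge\omega$.

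(1) If $K$ is large enough, then \eqref{e:schur} gives $\|\mathcal S-I\|<1$, and hence $d\ne0$, on the set
\begin{equation}\label{e:good}
|z|\le\varepsilon^2,\qquad|L|\ge\omega,\qquad\mu|zL|\le2-K\varepsilon^2.
\end{equation}
If $(z,L)$ is in this set, then $\chi R(z',L'+\omega)\chi$ is holomorphic near $\{|z'|\le|z|,\ |L'|=|L|\}$. Its double Laurent series, which is \eqref{e:cd}, therefore converges to it absolutely at $(z,L)$.

For uniformity, put $L_1=(2-K\varepsilon^2)/(\mu\varepsilon^2)$. If $c$ is small, then $L_1\ge\omega$, and both $(\varepsilon^2,\omega)$ and $(\varepsilon^2,L_1)$ are in \eqref{e:good}. Throughout \eqref{e:good} we have $|z^jL^k|\le\varepsilon^{2j}\omega^k$ when $k<0$, and $|z^jL^k|\le\varepsilon^{2j}L_1^k$ when $0\le k\le j$. The Weierstrass test applies.

(2) Fix $\lambda$ as in the statement, with the corresponding $L$, and now let $z$ vary. Put $z_0=2/(\mu L)$, so that $|z_0|\le|\lambda|^2/(1+K|\lambda|^2/2)$. By \eqref{e:schur} there is an absolute $K_1$ such that
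\[
\|\mathcal S(\zeta z_0,L)-(I-\zeta\widehat\Pol/\mu)\|\le K_1|z_0|=:\delta/16,\qquad|\zeta|\le2.
\]
We may assume $\delta\le\frac13$. The spectrum of $\widehat\Pol/\mu$ is contained in a set $\{0,t,1\}$ with $0<t\le1$. One of the circles $|\zeta-1|=\delta$ and $|\zeta-1|=3\delta$ is at distance at least $\delta$ from both $1$ and $1/t$. On that circle $\|(I-\zeta\widehat\Pol/\mu)^{-1}\|\le4/\delta$, and so $\|\mathcal S^{-1}\|\le16/(3\delta)$.

At the center $\zeta=1$, the operator $\mathcal S$ maps some unit vector to a vector of norm at most $\delta/16$. By the maximum principle, $\mathcal S$ cannot be invertible throughout the disk. Thus $d(z_*,L+\omega)=0$ for some $z_*$ with $|z_*|\le|z_0|(1+48K_1|z_0|)$. If $K\ge100K_1$, then $|z_*|<|\lambda|^2$.

By Lemma \ref{l:Rzs}, the Taylor series of $z\mapsto\chi R(z,L+\omega)\chi$ has radius of convergence at most $|z_*|$. Its terms are therefore unbounded at $z=\lambda^2$.
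\end{proof}

\section{Partial fractions and resonances}\label{s:pf}

In this section $\Ob$ is the closure of a bounded connected Lipschitz domain $\Ob^\circ$, and we translate so that $0\in\Ob^\circ$. Then $X$ is the dual of $H^1(\Ob^\circ)$ by \cite[Theorems 3.29 and 3.30]{mclean}, so $\|\iota u\|$ is equivalent to $\|u\|_{H^1(\Ob^\circ)}$. By Poincar\'e's inequality and the mean value property,
\begin{equation}\label{e:poin}
\|h\|_{H^1(\Ob^\circ)}\asymp|h(0)|+\|\nabla h\|_{L^2(\Ob)}\qquad\text{for harmonic }h.
\end{equation}
Put $D^{1/2}=\diag(\lambda^{|n|})$ and $M=D^{1/2}\Gamma D^{1/2}$. Then $d=\det(I-sM)$. Until the proof of the Corollary, $\lambda$ is a small nonzero complex number and $s$ is an independent variable.

\subsection{A graded factorization}

\begin{lem}\label{l:fact}
There are numbers $1=\beta_0\ge\beta_1\ge\cdots$ with $K^{-n}\le n!\beta_n\le K^n$, a self-adjoint operator $\mathcal G$ on $\ell^2$ with $\kappa^{-1}\le\mathcal G\le\kappa$ for some $\kappa\ge1$, and an operator $Z(\lambda)=I+O(|\lambda|)$, such that
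\begin{equation}\label{e:fact}
T:=Z(\bar\lambda)^*(I-sM)Z(\lambda)=I+O(|\lambda|)-s\,\Sigma\big(\mathcal G+O(|\lambda|)\big)\Sigma,\qquad\Sigma=\diag(\beta_{|n|}\lambda^{|n|}).
\end{equation}
The error terms do not depend on $s$. The entry $Z_{kn}$ vanishes unless $k$ lies between $0$ and $n$, and $|Z_{kn}|\le|\lambda|^{|n-k|}/|n-k|!$.
\end{lem}

\begin{proof}
Let $p_m=\sum_kp_{m,k}w^k$ be the monic orthogonal polynomials of $L^2(\Ob)$. Each has least norm among the monic polynomials of its degree. Since $|w|\le1$ on $\Ob$, it follows that $\|p_{m+1}\|\le\|p_m\|$. The zeros of $p_m$ lie in $\overline{D_1}$, because moving an outside zero to the nearest point of $\overline{D_1}$ would decrease $|p_m|$ on $\Ob$. Hence $|p_{m,k}|\le\binom mk$. If $D_r\subset\Ob$, then also $\|p_m\|\ge\|w^m\|_{L^2(D_r)}$. So the numbers
\[
\beta_0=1,\qquad\beta_n=\frac{\|p_{n-1}\|}{2^n(n-1)!}\quad(n\ge1)
\]
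have the stated properties.

For a polynomial $f(w)$, let $\mathcal If$ be the antiderivative vanishing at $0$, and let
\[
\mathcal V_zf=\sum_{k=0}^\infty\frac{(-z\bar w/4)^k}{k!}\,\mathcal I^kf
\]
be Vekua's operator. By \eqref{e:poin}, $\mathcal I$ is bounded in the norm of $H^1(\Ob^\circ)$; this is where connectedness is used. Hence $\mathcal V_z=I+O(|z|)$ in that norm. By \eqref{e:psi}, $\psi_n=2^{-n}\mathcal V_z(w^n/n!)$ for $n\ge0$.

Put $f_0=1$ and $f_n=\mathcal Ip_{n-1}/\|p_{n-1}\|$ for $n\ge1$. For $n\ge0$ define
\[
Q(z)\delta_n=\mathcal V_zf_n,\qquad Q(z)\delta_{-n}=\overline{\mathcal V_{\bar z}f_n}.
\]
The $f_n'$ with $n\ge1$ are orthonormal, and $|\nabla(f+\bar g)|^2=2|f'|^2+2|g'|^2$ for holomorphic $f$ and $g$. By \eqref{e:poin}, $Q(0)\colon\ell^2\to H^1(\Ob^\circ)$ is therefore bounded above and below, and $Q(z)=Q(0)+O(|z|)$. Put $\mathcal G=(\iota Q(0))^*\iota Q(0)$.

Define $Z\delta_0=\delta_0$ and, for $n\ge1$,
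\[
Z\delta_n=\sum_{k=1}^np_{n-1,k-1}\frac{(k-1)!}{(n-1)!}\Big(\frac\lambda2\Big)^{n-k}\delta_k.
\]
Define $Z\delta_{-n}$ in the same way, with $\overline{p_{n-1,k-1}}$ and $\delta_{-k}$. The diagonal entries of $Z$ are $1$. The bound on $p_{m,k}$ gives the bound on $Z_{kn}$, and hence $\|Z-I\|\le e^{|\lambda|}-1$. For $n\ge1$,
\[
ED^{1/2}Z\delta_n=\frac{(\lambda/2)^n}{(n-1)!}\,\mathcal V_z\mathcal Ip_{n-1}=\beta_n\lambda^nQ(z)\delta_n,
\]
and the cases $n\le0$ are similar. Thus $\iota ED^{1/2}Z=\iota Q\Sigma$, and
\[
Z(\bar\lambda)^*MZ(\lambda)=\Sigma\,(\iota Q(\bar z))^*V^{-1}\iota Q(z)\,\Sigma.
\]
Since $V=I+O(|z|)$, this gives \eqref{e:fact}.
\end{proof}

\subsection{Partial fractions}

\begin{proof}[Proof of Theorem \ref{t:pf}]
\emph{Step 1: rescaling.} Fix $\ell\ge0$; all estimates will be uniform in $\ell$. Put $\zeta=s\beta_\ell^2z^\ell$. Let $\Theta$ be the diagonal operator whose $n$th entry is $\beta_{|n|}\lambda^{|n|}/(\beta_\ell\lambda^\ell)$ for $|n|\le\ell$, and $1$ for $|n|>\ell$. Let $\Pi_{\le}$, $\Pi_=$, $\Pi_{\ge}$ be the projections onto the indices with $|n|\le\ell$, $|n|=\ell$, $|n|\ge\ell$. Since $\beta_n$ is nonincreasing,
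\[
\Theta^{-1}=\Pi_{\ge}+O(|\lambda|),\qquad(\beta_\ell\lambda^\ell)^{-1}\Sigma\Theta^{-1}=\Pi_{\le}+O(|\lambda|).
\]
By \eqref{e:fact}, for $|\zeta|\le2\kappa$,
\begin{equation}\label{e:model}
\Theta^{-1}T\Theta^{-1}=T_\ell(\zeta)+O(|\lambda|),\qquad T_\ell(\zeta)=\Pi_{\ge}-\zeta\mathcal G_\ell,\qquad\mathcal G_\ell=\Pi_{\le}\mathcal G\Pi_{\le}.
\end{equation}
On the indices $|n|>\ell$, the operator $T_\ell$ is the identity. On the remaining indices it is
\[
\mathcal G_\ell^{1/2}\big(\mathcal G_\ell^{-1/2}\Pi_=\mathcal G_\ell^{-1/2}-\zeta\big)\mathcal G_\ell^{1/2}.
\]
For $\ell\ge1$, the self-adjoint matrix $\mathcal G_\ell^{-1/2}\Pi_=\mathcal G_\ell^{-1/2}$ has the eigenvalue $0$ with multiplicity $2\ell-1$. Its other two eigenvalues $\zeta_{\ell,1},\zeta_{\ell,2}$ are those of the $2\times2$ matrix $\Pi_=\mathcal G_\ell^{-1}\Pi_=$, so they lie in $[\kappa^{-1},\kappa]$. For $\ell=0$ there is just one eigenvalue, $1/\mathcal G_{00}=\omega$. In all cases $\|T_\ell(\zeta)^{-1}\|\le\max(1,\kappa/\delta)$, where $\delta$ is the distance from $\zeta$ to the eigenvalues.

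\emph{Step 2: zeros of the determinant.} Let $\mathbb A_\ell$ be the annulus $(2\kappa)^{-1}\le|\zeta|\le2\kappa$ in the $s$-plane. If $4\kappa^2|z|<1$, these annuli are disjoint and their radii increase with $\ell$.

Apply Rouch\'e's theorem to \eqref{e:model}, with $c$ small. It shows that $d(z,\cdot)$ has $2\ell+1$ zeros inside the outer circle of $\mathbb A_\ell$, and $\max(2\ell-1,0)$ zeros inside the inner circle. Hence every zero lies in some annulus. There is one in $\mathbb A_0$, and there are two in each other $\mathbb A_\ell$.

Apply the theorem again to the union of the disks $|\zeta-\zeta_{\ell,i}|\le K|\lambda|$. It shows that the two zeros in $\mathbb A_\ell$ can be labeled $s=1/\tau_{\ell,i}$, where
\[
\tau_{\ell,i}=\mu_{\ell,i}z^\ell(1+O(|\lambda|)),\qquad\mu_{\ell,i}=\beta_\ell^2/\zeta_{\ell,i}.
\]
Likewise $\tau_0=\omega^{-1}(1+O(|\lambda|))$.

The inverse of $\Pi_=\mathcal G_\ell^{-1}\Pi_=$ is a Schur complement of $\mathcal G_\ell$, and $\beta_\ell f_\ell$ has leading term $w^\ell/(2^\ell\ell!)$. So if $\mathcal Q_\ell$ is the orthogonal projection in $X$ away from $\{\iota h\colon h\text{ a harmonic polynomial of degree}<\ell\}$, then
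\begin{equation}\label{e:gram}
\mu_{\ell,1},\ \mu_{\ell,2}\ \text{ are the eigenvalues of the Gram matrix of }\ \frac{\mathcal Q_\ell\iota w^\ell}{2^\ell\ell!},\ \frac{\mathcal Q_\ell\iota\bar w^\ell}{2^\ell\ell!}.
\end{equation}

\emph{Step 3: bounds on the circles.} By \eqref{e:Rzs}, we must expand
\[
\Phi(s):=\chi U(I-sD\Gamma)^{-1}DU^\sharp\chi
=\big(\chi UD^{1/2}Z\Theta^{-1}\big)\big(\Theta^{-1}T\Theta^{-1}\big)^{-1}\big(\Theta^{-1}Z(\bar\lambda)^*D^{1/2}U^\sharp\chi\big).
\]
On $\partial\mathbb A_\ell$ the middle factor has norm at most $K$, by Step 1.

By \eqref{e:Ubd} and the bound on $Z_{kn}$, the $n$th column of $\chi UD^{1/2}Z$ has norm at most $K_\chi^{|n|+1}|\lambda|^{|n|}/|n|!$. For $|n|\le\ell$, the factor $\Theta^{-1}$ turns this bound into
\[
\frac{K_\chi^{|n|+1}\beta_\ell|\lambda|^\ell}{|n|!\,\beta_{|n|}}\le\frac{K_\chi^{\ell+1}|\lambda|^\ell}{\ell!},
\]
after enlarging $K_\chi$. The columns with $|n|>\ell$ are unchanged, and the sum of their norms obeys a bound of the same form. So the first factor has norm at most $K_\chi^{\ell+1}|\lambda|^\ell/\ell!$. The same argument applies to the rows of the last factor. Thus
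\begin{equation}\label{e:circ}
\|\Phi(s)\|_{L^2\to\Dom}\le m_\ell:=K_\chi^{\ell+1}|z|^\ell/(\ell!)^2,\qquad s\in\partial\mathbb A_\ell.
\end{equation}

\emph{Step 4: summing the principal parts.} Let $\Phi_\ell$ be the sum of the principal parts of $\Phi$ in $\mathbb A_\ell$. It is obtained by inserting into $\Phi$ the Riesz projection of $M$ for the corresponding eigenvalues, so it has rank at most two. Since $m_\ell\to0$, Cauchy's formula on the outer circles gives $\Phi=\sum_\ell\Phi_\ell$.

Since $d\Phi$ is entire in $s$ and $\Phi_\ell$ vanishes at infinity, we have
\[
q_\ell\Phi_\ell=\Phi_\ell^0+s\Phi_\ell^1,
\]
with $\Phi_\ell^0$ and $\Phi_\ell^1$ independent of $s$, and $\Phi_0^1=0$. On $|\zeta|=4\kappa$ we have $|q_\ell|\le K$. There also $\|\Phi_\ell\|\le Km_\ell$, by \eqref{e:circ} and Cauchy's formula on $\partial\mathbb A_\ell$. Therefore
\[
\|\Phi_\ell^0\|\le Km_\ell,\qquad\|\Phi_\ell^1\|\le Km_\ell|z|^\ell.
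\]
The functions $\Phi$ and $d$ depend on $\lambda$ only through $z$. Both $\Phi_\ell$ and the power sums of the $\tau_{\ell,i}$ are contour integrals over $\partial\mathbb A_\ell$, of expressions in $\Phi$ and in $\partial_sd/d$ respectively. Hence $\Phi_\ell^0$, $\Phi_\ell^1$ and the coefficients of $q_\ell$ are holomorphic for $0<|z|<c^2$.

Set $\chi F_\ell\chi=-\Phi_\ell^0/(2\pi z^\ell)$ and $\chi\widetilde F_\ell\chi=-\Phi_\ell^1/(2\pi z^{2\ell})$. These definitions are consistent as $\chi$ varies. By the bounds above, all singularities at $z=0$ are removable, and we obtain \eqref{e:pf} with the stated estimates.

Finally, $q_0$ does not vanish for $\lambda\in\Lambda$ with $|\lambda|<c$, because $\re s<0$ there. The claim about poles now follows from Theorem \ref{t:quot} and Step 2.
\end{proof}

\subsection{Counting resonances}

\begin{proof}[Proof of the Corollary]
The quotient $d/q_\ell$ is holomorphic and nonzero when $s\in\mathbb A_\ell$, so we count the zeros of the $q_\ell$ with $\ell\ge1$. On the half plane $\{\log\lambda\colon|\lambda|<c\}$ we have $\re s<-1$. There we put
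\[
\eta=\log\beta_\ell^2+2\ell\log\lambda+\log s,\qquad\text{so that }\zeta=e^\eta.
\]
The derivative of $\eta$ with respect to $\log\lambda$ is within $1$ of $2\ell$. Hence $\eta$ is injective and does not decrease distances. Moreover
\begin{equation}\label{e:eta}
\im\eta=2\ell\arg\lambda+O(1),\qquad\re\eta=2\ell\log|\lambda|+\log|s|-2\ell\log\ell+O(\ell).
\end{equation}
The zeros of $q_\ell$ lie in the rectangles
\[
\mathcal R_n=\{|\re\eta|\le\log2\kappa,\ |\im\eta-2\pi n|\le\pi\},\qquad n\in\Z.
\]
On $\partial\mathcal R_n$ we have $q_\ell=\prod_i(1-e^\eta/\zeta_{\ell,i})+O(|\lambda|)$, and the product has modulus at least $\frac14$. By Rouch\'e's theorem, each rectangle contained in the image of the half plane holds exactly two zeros, and they obey $\arg\lambda=\pi n/\ell+O(1/\ell)$. If $r/c$ is small, this applies to every rectangle which meets the image of $\{|\lambda|<r\}$. So each $\ell$ contributes at most $4A\ell/\pi+O(1)$ to $\mathcal N(r,A)$.

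Put $\ell_*=\log A/(2\log\log A)$. If $|\lambda|<r$ and $|\arg\lambda|<A$, then $2\ell\log|\lambda|+\log|s|\le\log A+K$. By \eqref{e:eta}, only $\ell\le(1+o(1))\ell_*$ can contribute.

Conversely, fix $\epsilon\in(0,1)$. Let $\ell\le(1-\epsilon)\ell_*$ and $A^{1-\epsilon/2}\le\pi|n|/\ell\le A-K$, with $A$ large. The curve $\im\eta=2\pi n$ is a graph over $\log|\lambda|$. Along it, $\re\eta\to-\infty$ as $|\lambda|\to0$, while $\re\eta\ge\frac\epsilon3\log A$ at $|\lambda|=r$. So the center of $\mathcal R_n$ is attained at a point where $\log(r/|\lambda|)\ge c_\epsilon\log A/\ell_*$, and this tends to infinity with $A$. Both zeros in $\mathcal R_n$ are therefore counted.

Summing over $\ell$ and letting $\epsilon\to0$ gives $\mathcal N(r,A)\sim2A\ell_*^2/\pi$, as claimed.
\end{proof}

\section{The scattering matrix and scattering phase}\label{s:phase}

We use the formula of Petkov and Zworski \cite{pz}, in the form given in \cite[Section 1.1]{cd1}:
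\[
S(\lambda)=I+\frac1{4\pi i}\mathcal E(\lambda)[\Delta,\chi_1]R(\lambda)[\Delta,\chi_2]\mathcal E(\bar\lambda)^*.
\]
Here $\mathcal E(\lambda)\colon L^2(\R^2)\to L^2(\mathbb S^1)$ has kernel $e^{-i\lambda\theta\cdot x}\chi_3(x)$. The $\chi_i$ are radial cutoffs, with $\chi_1=1$ near a disk containing $\Ob$, and $\chi_{i+1}=1$ near the support of $\chi_i$.

\begin{proof}[Proof of Theorem \ref{t:phase}]
Let $\lambda$ be small and in the upper half plane. Let $u=\mathcal E(\bar\lambda)^*h$ with $h\in L^2(\mathbb S^1)$, and put $\phi=V(z,s)^{-1}\iota u$ and $v=N(z,s)\phi$. Then $v-\chi_2u\in H^1_0(\Omega)$ and $(-\Delta-z)(v-\chi_2u)=2\pi\phi+[\Delta,\chi_2]u$. Hence $R(\lambda)[\Delta,\chi_2]u=v-\chi_2u$, and
\[
[\Delta,\chi_1]R(\lambda)[\Delta,\chi_2]u=(\Delta+z)\big(\chi_1(v-u)\big)+2\pi\phi.
\]
The first term on the right is annihilated by $\mathcal E(\lambda)$. Thus
\[
S(\lambda)=I+\frac1{2i}\mathcal E(\lambda)V(z,s)^{-1}\iota\,\mathcal E(\bar\lambda)^*.
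\]
On $X$ we have $\iota\,\mathcal E(\bar\lambda)^*\mathcal E(\lambda)=2\pi\,\iota J$, so
\[
\det S(\lambda)=\det\big(I-i\pi V(z,s)^{-1}\iota J\big)=\frac{d(z,s+i\pi)}{d(z,s)}.
\]
This extends to $|\lambda|<c$ by continuation.

By Theorem \ref{t:quot}, $-\omega d(z,L+\omega)/L$ equals $1$ at $z=0$, and its $j$th Taylor coefficient in $z$ is a real combination of $L^{-1},\dots,L^j$. Hence its logarithm has Taylor series $\sum_{j\ge1}g_j(L)z^j$, with $g_j$ as stated.

For $0<\lambda<c$, the values $L$ and $L+i\pi=\bar L$ obey $\omega\le|L|\le K(1+|\log\lambda|)/\mu$. If $c$ is small, then by \eqref{e:good} the determinant has no zeros in $|z|\le2\lambda^2$ for either value. Both Taylor series therefore converge at $z=\lambda^2$, and we obtain \eqref{e:phase}.

Using \eqref{e:minors} with center $b$, we find
\[
d_{1,2}=\|\iota1\|^2\cdot\tfrac14\big(\|\xi_1+i\xi_2\|^2+\|\xi_1-i\xi_2\|^2\big)=\frac{\tr\Pol}{2\omega}.
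\]
Hence $g_{1,1}=-\frac12\tr\Pol$, and $g_1(L+i\pi)-g_1(L)=-\frac{i\pi}2\tr\Pol+O(|L|^{-2})$.

By \eqref{e:coef}, for fixed $\Ob$ the logarithm above is bounded when $|L|\ge\omega$ and $|zL|$ is small. Cauchy's estimates then show that the terms with $j\ge2$ contribute $O(\lambda^4|L|^2)$. Finally, $1+i\pi/L=\bar L/L$ has argument $2\arctan(\pi/(2\re L))$. This proves \eqref{e:phase2}.
\end{proof}

\section{Black box perturbations}\label{s:bb}

Let $P$ be a black box perturbation of $-\Delta$ on $\R^2$ in the sense of \cite[Section 2.2]{cd2}, with Hilbert space $\mathcal H$ and domain $\Dom$. This class includes semibounded self-adjoint black boxes and certain non-self-adjoint ones. In this section $R(\lambda)$ is the continued resolvent of $P$.

\begin{thm}\label{t:bb}
Let $\chi\in C_0^\infty(\R^2)$ equal $1$ near the black box. There is $c>0$, depending on $P$ and $\chi$, such that for all $\lambda\in\Lambda$ with $|\lambda|<c$, the operator $\chi R(\lambda)\chi\colon\mathcal H\to\Dom$ has a representation of the form \eqref{e:quot}. In it, $s=\log\lambda+\mathrm{const}$, the coefficients are $O(c^{-2j})$, the $d_{j,k}$ are complex, and $d(z,0)=z^p$ for some integer $p\ge0$.
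\end{thm}

\begin{proof}
Take $\chi_1$ equal to $1$ near the black box, with $\chi=1$ near its support. Take $\lambda_0$ in the upper half plane, not a pole of $R$. Vodev's identity \cite{vo14}, in the form used in \cite{cd1,cd2}, states that $\chi R(\lambda)\chi(I-\mathcal K\chi)=\chi\mathcal F\chi$, where
\begin{gather*}
\mathcal K=(\lambda^2-\lambda_0^2)\chi_1(2-\chi_1)R(\lambda_0)-[\Delta,\chi_1]\big(R_0(\lambda)-R_0(\lambda_0)\big)\mathcal K_1,\\
\mathcal F=R(\lambda_0)+(1-\chi_1)\big(R_0(\lambda)-R_0(\lambda_0)\big)\mathcal K_1,\qquad\mathcal K_1=1-\chi_1+[\Delta,\chi_1]R(\lambda_0).
\end{gather*}
Let $s=\log\lambda-\log\lambda_0$. By \eqref{e:graf}, for small $z$,
\[
I-\mathcal K\chi=Y(z)-sE_1DE_2,\qquad\chi\mathcal F\chi=\mathcal F_0(z)+sE_3DE_2.
\]
Here $2\pi E_1=[\Delta,\chi_1]E$, $E_2=E^\sharp\mathcal K_1\chi$, and $2\pi E_3=-\chi(1-\chi_1)E$ are holomorphic and Hilbert--Schmidt. The families $Y$ and $\mathcal F_0$ are entire, $Y-I$ is compact, and $Y(\lambda_0^2)=I$.

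By the analytic Fredholm theorem, $Y^{-1}$ is holomorphic near $\{0<|z|\le c^2\}$ for some $c\in(0,1)$. At $0$ it has a pole of some order $m\ge0$, and the ranges of the coefficients of its principal part lie in a space of finite dimension $r$. With $\Gamma=E_2Y^{-1}E_1$,
\[
\chi R(\lambda)\chi=\mathcal F_0Y^{-1}+s\big(\mathcal F_0Y^{-1}E_1+E_3\big)(I-sD\Gamma)^{-1}DE_2Y^{-1}.
\]
This has the same form as \eqref{e:Rzs}, so \eqref{e:minors} and the analogue of \eqref{e:border} apply for $z\ne0$.

The matrix $\Gamma'$ in \eqref{e:border} is now the sum of three terms: a holomorphic one, one of rank at most $r$ with a pole of order at most $m$, and one of rank at most one with a pole of order at most $2m$. So all its minors have poles of order at most $p=(r+2)m$. The same is true of the products of $\mathcal F_0Y^{-1}$ with minors of $\Gamma$.

Multiply the numerator and the denominator by $z^p$. In each, the coefficient of $s^k$ is then holomorphic at $0$, and it vanishes there to order at least $\lfloor k^2/4\rfloor$. Cauchy's estimates on $|z|=c^2$, $|s|=1$ finish the proof.
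\end{proof}

\appendix
\section{Scattering by a disk}

Let $\Ob$ be a disk of radius $r$; our normalization corresponds to $r=\frac12$. Then $C(\Ob)=\log r$ and $\Pol=r^2I$. The resonances are the zeros of the functions $H^{(1)}_\ell(\lambda r)$. For fixed $\ell\ge1$,
\[
\frac\pi{2i}H_\ell^{(1)}(\lambda r)=L\,J_\ell(\lambda r)-\frac{(\ell-1)!}2\Big(\frac2{\lambda r}\Big)^\ell\big(1+O(|\lambda|^2)\big),
\]
uniformly in $\arg\lambda$. The small zeros therefore obey
\[
\frac{2\ell\,(r/2)^{2\ell}}{(\ell!)^2}\,\lambda^{2\ell}L=1+O(|\lambda|^2).
\]
This agrees with Theorem \ref{t:pf} and \eqref{e:gram}, since $\|\iota w^\ell\|^2=2\ell r^{2\ell}$ for the disk centered at $0$. For $\ell=1$ it reads $r^2\lambda^2L=2+O(|\lambda|^2)$, which is the threshold in Theorem \ref{t:conv}. The two modes $\ell=\pm1$ together contribute $-r^2\lambda^2/2$ to the scattering phase at leading order, as in \eqref{e:phase2}.

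\end{document}
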